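\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand\msa{\textsf{MSA}\xspace}
\newcommand\efg{\textsf{EFG}\xspace}
\newcommand\efgs{\textsf{EFG}s\xspace}
\newcommand\per{\mathrm{per}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\PP{\mathcal{P}}

\title{Elastic Founder Graphs:\\ Optimal-Space Indexing and Minimum Height in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{Elastic Founder Graph} (\efg) is a pangenome graph obtained by segmenting a multiple sequence alignment. If it is \emph{semi-repeat-free}, it can be indexed for linear-time pattern matching. The index of Rizzo et al.\ (TCS, 2024) takes $O(NH)$ words, where $N$ is the total length of the node labels and $H$ is the height of the graph.
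We give an index of $O(N\log\sigma+|E|\log N)$ bits, hence $O(N+|E|)$ words, where $E$ is the edge set and $\sigma$ is the alphabet size. It decides whether a pattern $Q$ occurs in $O(|Q|)$ worst-case time, and it is built in $O(N+|E|\sqrt{\log N})$ expected time. A matching space lower bound holds whenever $\sigma\ge4$ and $|E|\le N^{2-\Omega(1)}$. The index only requires that no label be a suffix of another, so it also applies to graphs with cycles.
We further show that a semi-repeat-free \efg of minimum height can be computed in $O(mn)$ time from an alignment with $m$ rows, $n$ columns, and arbitrary gaps. The previous worst-case bound was $O(mn^2\log\sigma)$.
\\[1ex]\textbf{Keywords} multiple sequence alignment, pattern matching, compact data structures, range searching, segmentation algorithm
\end{abstract}

\section{Introduction}
A pangenome graph spells the genomes of a population along its paths, and a basic query is whether it spells a given read. On general labeled graphs, preprocessing is of little help: under the Orthogonal Vectors Hypothesis, no index built in polynomial time answers this query in strongly subquadratic time~\cite{EMT21}. Founder graphs~\cite{MCENT20} and \emph{elastic founder graphs} (\efgs)~\cite{Equi23} offer a way around this barrier. An \efg is obtained by cutting a multiple sequence alignment (\msa) into segments, making a node of each distinct string of a segment, and joining two nodes if they are consecutive in some row. When the segmentation is \emph{semi-repeat-free}, a pattern $Q$ can be matched in $O(|Q|)$ time.

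The price has been space. Let $N$ be the total length of the node labels, $E$ the edge set, and $H$ the \emph{height}, that is, the largest number of nodes from one segment. Equi et al.~\cite{Equi23} index the strings spelled by paths of three nodes, in $O(NH^2)$ words. Rizzo, Equi, Norri, and M\"akinen~\cite{RENM24} show that paths of two nodes suffice, and reach $O(NH)$ words. To our knowledge, this is the best bound for linear-time queries. The graph itself takes only $O(N+|E|)$ words, and the gap can be polynomial. For two completely connected blocks of $H$ nodes with labels of length $H$, the graph has size $\Theta(N)$ and the index has size $\Theta(N^{3/2})$.

The difficult matches are those that cross a single edge. Without an index they can be found in time linear in the size of the graph and the pattern~\cite{Pissis25}; see~\cite{ABGPY26} for longer paths. With an index, the classical method asks one two-dimensional range query for each split of the pattern~\cite{KU96,Thachuk13}, and these queries do not take constant time. One can also treat the two-node strings as a compressed text. A grammar index then takes $O(N+|E|)$ words and $O(|Q|\log N)$ time, while the indexes that reach or approach $O(|Q|)$ time have an extra logarithmic factor in their space bounds~\cite{CE18,CEKNP21}.

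A second question is how fast a good segmentation can be found. For an \msa with $m$ rows and $n$ columns, Rizzo et al.~\cite{RENM24} optimize the number of blocks or the maximum segment length in $O(mn)$ time. For the height they obtain this bound only without gaps, or after replacing the height by a smaller \emph{prefix-aware} variant. With gaps they need $O(mn\alpha\log\sigma)$ time, where $\sigma$ is the alphabet size and the parameter $\alpha$ can be $\Theta(n)$. The recent linear-time segmentation algorithms for elastic degenerate strings are also exact only without gaps~\cite{RVPM26}.

We obtain the following results.
\begin{itemize}
\item In Section~\ref{sec:index} we index every semi-repeat-free \efg in $O(N\log\sigma+|E|\log N)$ bits with $O(|Q|)$ worst-case query time (Theorem~\ref{thm:index}). The result holds for every directed graph in which no label is a suffix of another. The space is optimal for $\sigma\ge4$ and $|E|\le N^{2-\Omega(1)}$ (Theorem~\ref{thm:lower}). The construction takes $O(N+|E|\sqrt{\log N})$ expected time, and we show that a linear-time construction would give linear-time preprocessing for planar range emptiness (Proposition~\ref{prop:barrier}).
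\item In Section~\ref{sec:height} we compute a semi-repeat-free segmentation of minimum height in $O(mn)$ time, with no restriction on the gaps (Theorem~\ref{thm:height}). With gaps, the height of a segment is not monotone in its left endpoint. We show that it is monotone over the endpoints that give a semi-repeat-free segment.
\end{itemize}
Section~\ref{sec:discussion} lists what remains open.

\section{Definitions}\label{sec:defs}
Our notation is mostly that of~\cite{RENM24}.

\paragraph{Strings}
Strings are over $\Sigma=[1..\sigma]$. We write $S[i..j]$ for a substring, which is empty if $j<i$, and $S^{-1}$ for the reverse of $S$. The \emph{co-lexicographic} order compares the reverses lexicographically. A positive integer $p$ is a \emph{period} of $S$ if $S[i]=S[i+p]$ for all $i\le|S|-p$, and $\per(S)$ is the shortest period. If $S$ has periods $p,p'$ with $p+p'\le|S|$, then it has period $\gcd(p,p')$~\cite{FW65}.

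\paragraph{Model of computation}
We use the word RAM with words of logarithmic size. When indexing we assume $2\le\sigma\le N$, and that $N$ exceeds a suitable constant. A pair $\pair ab$ of nonnegative integers of size $N^{O(1)}$ is encoded as one integer, preserving lexicographic order. If $J$ is an interval and $*$ is the whole range of the second component, then the sets $\pair aJ$ and $\pair J*$ are intervals. Randomness affects only construction time.

\paragraph{Elastic founder graphs}
A \emph{labeled graph} $G=(V,E,\ell)$ is a directed graph whose nodes have nonempty labels $\ell(v)$, and $N=\sum_v|\ell(v)|$. Paths may repeat nodes. A path spells the concatenation of its labels, and $Q$ \emph{occurs} in $G$ if it is a substring of a string spelled by a path. The \emph{edge string} of $e=(u,v)$ is $S_e=\ell(u)\ell(v)$.

An \msa is an $m\times n$ matrix over $\Sigma$ and a gap symbol. A \emph{segmentation} partitions its columns into intervals, called \emph{segments}. In each segment, every row spells a string after its gaps are removed, and these strings are required to be nonempty. The induced \efg has one \emph{block} of nodes per segment, with one node for each distinct string. It has an edge $(u,v)$ when some row spells $\ell(u)$ and $\ell(v)$ in the two consecutive segments of these nodes. The \emph{height} $H([x..y])$ of a segment is its number of distinct strings, and the height of the graph is the maximum over its segments.

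\begin{definition}[\cite{MCENT20,Equi23}]
An \efg is \emph{semi-repeat-free} if every occurrence of a label $\ell(v)$ in the graph starts at the first character of a node in the block of $v$.
\end{definition}

\begin{definition}
A labeled graph is \emph{suffix-free} if $\ell(u)$ is a suffix of $\ell(v)$ only when $u=v$.
\end{definition}

\begin{lemma}\label{lem:suffixfree}
Every semi-repeat-free \efg is suffix-free. Every suffix-free graph satisfies $|V|\log N=O(N\log\sigma)$.
\end{lemma}
\begin{proof}
Let $\ell(u)$ be a suffix of $\ell(v)$ in a semi-repeat-free \efg. This occurrence starts at the first character of $v$, so the labels are equal. Moreover $u$ and $v$ are in the same block, so $u=v$. For the second claim, the labels are distinct. At most $2\sqrt N$ of them are shorter than $\frac12\log_\sigma N$, and there are at most $2N/\log_\sigma N$ others.
\end{proof}

\paragraph{Basic tools}
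We use bitvectors with constant-time rank and select~\cite{Clark96}, linear-time suffix sorting~\cite{Farach97}, and constant-time longest common extension (LCE) queries after linear preprocessing~\cite{BF00}. Suffix arrays and LCE structures are needed only during construction. We also use the following results, in which $K$ and all integers are $N^{O(1)}$ and all construction times are expected.
\begin{description}
\item[(T1) Backward search~\cite{BN14,BCKM20}.] A text of length $O(N)$ over $O(\sigma)$ letters can be indexed in $O(N)$ time and $O(N\log\sigma)$ bits so that the suffix array intervals of all suffixes of $Q$ are computed in $O(|Q|)$ total time.
\item[(T2) Dictionary matching~\cite{Bel10}.] A set of $d$ strings of total length $N$ can be stored in $O(N\log\sigma+d\log N)$ bits so that their $\mathit{occ}$ occurrences in $Q$ are reported in $O(|Q|+\mathit{occ})$ time. The structure is built in $O(N)$ time.
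\item[(T3) Monotone hashing~\cite{BBPV09,BCKM20}.] From $K$ sorted integers one can build, in $O(K)$ time, a structure of $O(K\log\log N+\log N)$ bits that returns the rank of any member in constant time. Its answer on other integers is arbitrary.
\item[(T4) Interval emptiness~\cite{ABR01}.] A set of $K$ integers can be stored in $O(K)$ words so that one can test in constant time whether it meets a given interval. The structure is built in $O(N+K\sqrt{\log N})$ time.
\item[(T5) Planar range search~\cite{BP16}.] For any constant $\epsilon>0$, a set of $K$ points can be stored in $O(K)$ words so that a point in a given axis-parallel rectangle is found, if there is one, in $O(\log^\epsilon N)$ time. The structure is built in $O(N+K\sqrt{\log N})$ time.
\end{description}
Tool (T5) is the range predecessor structure of~\cite{BP16}, preceded by a reduction to rank space with y-fast tries~\cite{Willard83}. Each point may carry $O(1)$ words of additional data.

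\section{Indexing semi-repeat-free \efgs}\label{sec:index}
The result that we improve is the following.
\begin{theorem}[{\cite[Theorem 2]{RENM24}}]
Every semi-repeat-free \efg has an index of $O(NH\log(NH))$ bits, computable in polynomial time, that decides in $O(|Q|)$ time whether $Q$ occurs in the graph.
\end{theorem}
That index stores all edge strings. Ours stores each label a constant number of times and spends $O(1)$ words on each edge. Throughout this section, $G$ is a suffix-free graph and $q=|Q|$.

Let $T=\#\ell(v_1)\#\cdots\#\ell(v_{|V|})\#$, where $\#$ is smaller than every letter. We store $T$ in packed form, with the position of each label, and apply (T1) to $T$ and $T^{-1}$. Let $I(Y)$ be the suffix array interval of $Y$ in $T$, and let $\bar I(X)$ be that of $X^{-1}$ in $T^{-1}$. For the empty string, both are the whole range.

For a suffix $B$ of a specified label, let $r(B)$ be the rank of the suffix of $T$ that starts where $B$ starts. For a prefix $A$ of a specified label, let $\bar r(A)$ be the rank, among the suffixes of $T^{-1}$, of the reversed prefix of $T$ that ends where $A$ ends. For all $X,Y\in\Sigma^*$,
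\begin{equation}\label{eq:ranks}
X\text{ is a suffix of }A\iff\bar r(A)\in\bar I(X),\qquad
Y\text{ is a prefix of }B\iff r(B)\in I(Y).
\end{equation}
A query begins by computing $\bar I(Q[1..j])$ and $I(Q[j+1..q])$ for all $j\in[0..q]$, in $O(q)$ time.

\begin{definition}
A \emph{crossing occurrence} of $Q$ is a pair $(e,i)$, with $e=(u,v)\in E$ and $1\le i<q$, such that $Q[1..i]$ is a suffix of $\ell(u)$ and $Q[i+1..q]$ is a prefix of $\ell(v)$. We call $i$ its \emph{split}.
\end{definition}
Every occurrence of $Q$ lies inside a label, covers a whole label, or is crossing. The first kind exists if and only if $I(Q)\neq\emptyset$. We treat the other two in turn.

\subsection{A match covers a whole node}
As in~\cite{MCENT20,Equi23}, we locate the labels inside the pattern by dictionary matching. Suffix-freeness then leaves at most one candidate node for each position.

\begin{lemma}\label{lem:cover}
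With $O(N\log\sigma+|E|\log N)$ bits, built in $O(N+|E|\sqrt{\log N})$ expected time, we can decide in $O(q)$ time whether some occurrence of $Q$ covers a whole label.
\end{lemma}
\begin{proof}
We apply (T2) to the labels, store $r(\ell(v))$ for each node, and apply (T4) to
\[
\{\pair{v}{\bar r(\ell(u))}:(u,v)\in E\}\qquad\text{and}\qquad\{\pair{u}{r(\ell(v))}:(u,v)\in E\}.
\]
Lemma~\ref{lem:suffixfree} bounds the space. By~\eqref{eq:ranks}, each of the following takes constant time: testing for an edge, testing whether a node has an in-neighbor whose label ends with $Q[1..j]$, and testing whether it has an out-neighbor whose label starts with $Q[j+1..q]$.

For each $j$, at most one node has a label that is a suffix of $Q[1..j]$. Call it $z_j$, if it exists, and let $a_j=j-|\ell(z_j)|$. Tool (T2) finds all these nodes in $O(q)$ time. Say that $j$ is \emph{live} if $z_j$ exists and $Q[1..j]$ is a suffix of the string spelled by a path ending in $z_j$. If $z_j$ exists, then $j$ is live exactly when one of the following holds:
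\begin{enumerate}
\item $a_j=0$;
\item $a_j>0$ and $z_j$ has an in-neighbor whose label ends with $Q[1..a_j]$;
\item $a_j>0$, position $a_j$ is live, and $(z_{a_j},z_j)\in E$.
\end{enumerate}
Each condition is clearly sufficient. Conversely, let $j$ be live with $a_j>0$, and let $u$ precede $z_j$ on a witnessing path. If $|\ell(u)|\ge a_j$, the second condition holds. Otherwise $\ell(u)$ is a suffix of $Q[1..a_j]$, so $u=z_{a_j}$ and the third holds.

We can thus compute the live positions from left to right in $O(q)$ time. By considering the last label that an occurrence covers, we see that the answer is positive exactly when some live $j$ has $j=q$, or has an out-neighbor of $z_j$ whose label starts with $Q[j+1..q]$.
\end{proof}

\subsection{A match crosses one edge}\label{sub:cross}
We use the parameters
\[
\rho=\lceil(\log N)^{1/16}\rceil,\qquad\tau=\rho^3,\qquad k=3\tau,\qquad\mu=4\rho^4 .
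\]
Note that $\rho\ge2$ and $\mu^2=O(\sqrt{\log N})$. With $\epsilon=1/16$, a query to (T5) takes $O(\rho)$ time. A pattern is \emph{short} if $q<\mu$, and \emph{long} otherwise.

In the manner of a blind search~\cite{FG99}, we work under the \emph{promise} that $Q$ has a crossing occurrence. Under this promise, the procedures below return in $O(q)$ time an edge $e$ and a position at which $Q$ occurs in $S_e$. On an arbitrary pattern, we run the procedure and abort it if it exceeds its time bound or addresses a table out of range. If it returns an answer, we check the answer against $T$ in $O(q)$ time. A successful check proves that $Q$ occurs in $G$. Any other outcome proves that $Q$ has no crossing occurrence.

Let $\mathcal C$ consist of all length-$k$ substrings of edge strings and all short strings that have a crossing occurrence. We use Karp--Rabin fingerprints~\cite{KR87}, $\varphi(S)=\sum_iS[i]\beta^{|S|-i}\bmod P$.

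\begin{lemma}\label{lem:fp}
In $O(N+|E|\mu^2)$ expected time we can find a prime $P=N^{\Theta(1)}$, $P>N$, and a base $\beta$ for which $\varphi$ is injective on $\mathcal C$.
\end{lemma}
\begin{proof}
We can list $\mathcal C$, with repetitions, as at most $M=N+2|E|\mu^2$ concatenations of at most two substrings of $T$. Take a prime $P\in[M^2\mu..2M^2\mu]$ and a uniformly random $\beta$. Letters are nonzero modulo $P$, so distinct members of $\mathcal C$ define distinct polynomials of degree below $\mu$. Hence a collision has probability at most $1/2$. After $O(N)$ preprocessing of $T$, we can fingerprint a member, and compare two members by LCE queries, in constant time. Radix sorting the fingerprints therefore detects a collision in $O(M)$ time, in which case we draw a new $\beta$.
\end{proof}

\subsection{The pattern is short}
For a short pattern, we cannot afford even one query to (T5). We also cannot store an edge for each short string, since that costs $\log N$ bits per string. We store only a split, and recover an edge from it. The last step below is a form of ball inheritance~\cite{CLP11} with Elias--Fano coded pointers~\cite{Elias74}.

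\begin{lemma}\label{lem:short}
With $O(N+|E|\log N)$ further bits, built in $O(N+|E|\mu^2)$ expected time, we can find a crossing occurrence of a short pattern in $O(q)$ time, under the promise.
\end{lemma}
\begin{proof}
\emph{Finding a split.}
At most $|E|\mu^2$ short strings have a crossing occurrence. For each, we store the split of one such occurrence in $O(\log\mu)$ bits. The array is addressed by (T3) applied to their fingerprints. From $\varphi(Q)$ we thus obtain $i$ such that $Q$ has a crossing occurrence with split $i$. Let $X=Q[1..i]$, $Y=Q[i+1..q]$, and $j=q-i$.

\emph{Finding a position in a list.}
We define lists $L_0,\dots,L_\mu$ of all edges, each divided into \emph{groups} of consecutive entries. The list $L_0$ is a single group, with the edges $(u,v)$ sorted by $r(\ell(v))$. To obtain $L_i$, we stably sort each group of $L_{i-1}$ by the $i$-th last character of $\ell(u)$, taken to be $\#$ if $|\ell(u)|<i$. We then cut the group wherever this character changes. Only $L_0$ is stored explicitly.

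For $i,j\ge1$ with $i+j<\mu$, say that an edge $(u,v)$ has \emph{type} $(X',Y')$ if $X'$ is the length-$i$ suffix of $\ell(u)$ and $Y'$ is the length-$j$ prefix of $\ell(v)$. An edge whose labels are too short has no type. The groups of $L_i$ are in co-lexicographic order, and each is sorted by $r(\ell(v))$. So the edges of one type form an interval of $L_i$, and these intervals appear in the order of the distinct keys $\pair{\min\bar I(X')}{\min I(Y')}$.

For each $(i,j)$, we apply (T3) to the keys and mark the starts of the intervals in a bitvector of length $|E|$. One hash evaluation and one select then give a position in $L_i$ of an edge of type $(X,Y)$. These structures and the array of splits take $O(\mu^2(|E|\log\log N+\log N))=O(|E|\log N+N)$ bits.

\emph{Identifying the edge.}
Let $\psi_i$ map the position of an edge in $L_i$ to its position in $L_{i-1}$. We show how to evaluate $\psi_i$ in constant time. Applying $\psi_i,\psi_{i-1},\dots,\psi_1$ then leads to $L_0$ in $O(i)$ time.

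Consider a group of size $c$ in $L_i$, cut from a group of size $C$ in $L_{i-1}$. By stability, the offsets of its edges in the larger group form an increasing sequence in $[0..C-1]$. Let $\lambda=\lceil\log(C/c)\rceil$. We split each offset into its $\lambda$ low bits and a high part, which is less than $c$. For each level we store the following.
\begin{itemize}
\item A bitvector marking the starts of groups. A group of $L_i$ lies within the positions of the group from which it was cut, so rank and select at the current position find the starts of both.
\item A bitvector with a string $0^d1$ for each edge, where $d$ is the increase of its high part over the preceding edge of its group (over zero for the first edge). Its length is at most $2|E|$, and two select queries recover a high part.
\item The concatenation of the low parts. The address of every $\lceil\log N\rceil$-th one is stored in full. The other addresses are stored relative to these, in $O(\log\log N)$ bits each. Consecutive addresses also give $\lambda$.
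\end{itemize}
This evaluates $\psi_i$ in constant time. If a fixed edge lies in groups of sizes $c_0=|E|,c_1,\dots,c_\mu$, its low parts have total length
\[
\sum_{i=1}^{\mu}\left\lceil\log\frac{c_{i-1}}{c_i}\right\rceil\le\mu+\log|E| .
\]
All levels together therefore take $O(|E|(\log N+\mu\log\log N))=O(|E|\log N)$ bits, apart from lower-order terms that are $O(N)$.

\emph{Construction.}
Each list is obtained by radix sort in $O(|E|+\sqrt N)$ time. For each node incident to an edge, (T1) gives the intervals of the short prefixes and suffixes of its label in $O(\mu^2)$ time. After that, each level and each pair $(i,j)$ takes $O(|E|)$ expected time. The fingerprints were sorted in Lemma~\ref{lem:fp}.
\end{proof}

\subsection{The pattern is long}
We can now afford $O(q/\rho)$ queries to (T5), but not one for each split. We therefore register each edge at a position near the boundary between its labels that the pattern can recognize from a few nearby characters. This is a variant of the locally consistent sampling used for minimizers~\cite{RHHMY04} and synchronizing sets~\cite{KK19}. What we need from it is a constant number of points per edge on average, together with a worst-case bound on the positions selected in any pattern.

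We keep four sets $\PP_0,\dots,\PP_3$ of $O(|E|)$ points, each stored with (T5). Every point carries its edge and the lengths of the parts in its definition. The search asks the queries described below and stops at the first point found. We prove two things under the promise: some query finds a point, and every point found gives an occurrence of $Q$ in an edge string.

\paragraph{Splits near the ends}
Let $\PP_0=\{(\bar r(\ell(u)),r(\ell(v))):(u,v)\in E\}$. For each split $i<k$ and each split $i>q-k$, we query $\bar I(Q[1..i])\times I(Q[i+1..q])$. By~\eqref{eq:ranks}, the points in this rectangle are exactly the crossing occurrences with split $i$. The time is $O(k\rho)=O(\mu)=O(q)$.

For the other splits, both labels of the edge have length at least $k$. Call such an edge $e=(u,v)$ \emph{wide}. For $s\in[1..\tau]$, write
\[
S_e=A_sZ_sB_s,
\]
where the \emph{window} $Z_s$ consists of the last $s$ characters of $\ell(u)$ and the first $k-s$ characters of $\ell(v)$. Thus $A_s$ is a prefix of $\ell(u)$ and $B_s$ is a suffix of $\ell(v)$. A wide edge is \emph{periodic} if one of its windows has a period at most $\tau$, and \emph{aperiodic} otherwise. The $\tau$ windows of an aperiodic edge are distinct, because $Z_s=Z_{s'}$ would give them period $|s-s'|$. Classifying an edge takes $O(\tau k)=O(\mu^2)$ time.

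Let $W_j=Q[j+1..j+k]$ for $j\in[0..q-k]$. We compute all $\varphi(W_j)$ in $O(q)$ time. Under the promise, every $W_j$ belongs to $\mathcal C$, so a length-$k$ substring of an edge string equals $W_j$ if and only if it has the same fingerprint. If $(e,i)$ is a crossing occurrence with $k\le i\le q-k$, then
\begin{equation}\label{eq:windows}
Z_s=W_{i-s}\qquad\text{for all }s\in[1..\tau].
\end{equation}

\paragraph{Aperiodic edges}
Given $c_1,c_2\in[0..P-1]$, call a string $Z$ of length $k$ \emph{marked} if $(c_1\varphi(Z)+c_2)\bmod P<\lceil P/\rho^2\rceil$. An aperiodic edge is \emph{good} if, for some $s\le\tau-\rho$, the window $Z_s$ is marked and $Z_{s+1},\dots,Z_{s+\rho}$ are not. For a good edge and one such $s$, we put the point
\[
\big(\pair{\varphi(Z_s)}{\bar r(A_s)},\;r(B_s)\big)
\]
in $\PP_1$. For every other aperiodic edge, we put this point in $\PP_1$ for all $s\in[1..\rho]$.

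\begin{lemma}\label{lem:marking}
In $O(|E|\tau)$ expected time we can find $c_1,c_2$ such that $|\PP_1|\le8|E|$.
\end{lemma}
\begin{proof}
Choose $c_1,c_2$ uniformly at random. The windows of an aperiodic edge have distinct fingerprints. They are therefore marked pairwise independently, each with the same probability $\theta\in[\rho^{-2},2\rho^{-2}]$.

Suppose that some window is marked and that none of $Z_{\tau-\rho+1},\dots,Z_\tau$ is. Then the largest $s$ with $Z_s$ marked shows that the edge is good. By Chebyshev's inequality and a union bound, the edge fails to be good with probability at most
\[
\frac1{\theta\tau}+\rho\theta\le\frac3\rho .
\]
It thus contributes at most $1+\rho\cdot3/\rho=4$ points in expectation. By Markov's inequality, a trial succeeds with probability at least $1/2$, and it takes $O(|E|\tau)$ time.
\end{proof}

We \emph{select} a position $j\in[0..q-k]$ in two cases: if $\rho$ divides $j$, and if $j\ge\rho$, the string $W_j$ is marked, and $W_{j-1},\dots,W_{j-\rho}$ are not. For each selected $j$, we query $\PP_1$ with
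\[
\pair{\varphi(W_j)}{\bar I(Q[1..j])}\times I(Q[j+k+1..q]).
\]

\begin{lemma}\label{lem:aperiodic}
These queries take $O(q)$ time. Under the promise, every point found gives an occurrence of $Q$. A point is found if $Q$ has a crossing occurrence $(e,i)$ with $e$ aperiodic and $k\le i\le q-k$.
\end{lemma}
\begin{proof}
Positions selected by the second rule are more than $\rho$ apart. Hence one scan selects $O(q/\rho)$ positions, and each costs $O(\rho)$ time.

If a point lies in the rectangle of $j$, then its window $Z_s$ equals $W_j$. By~\eqref{eq:ranks}, $A_s$ ends with $Q[1..j]$ and $B_s$ starts with $Q[j+k+1..q]$. So $Q$ occurs in its edge string after $|A_s|-j$ characters.

Now let $(e,i)$ be as stated. By~\eqref{eq:ranks} and~\eqref{eq:windows}, the point of $e$ for a value $s$ lies in the rectangle of $j=i-s$. If $e$ is good, then for its stored $s$ we have $i-s\ge k-\tau\ge\rho$, and the second rule selects $i-s$. Otherwise all $s\in[1..\rho]$ are stored, and the first rule selects one of the positions $i-s$.
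\end{proof}

\paragraph{Periodic edges}
A \emph{run} of a string is a fragment $R$ with $|R|\ge k$ and $\per(R)\le\tau$ that cannot be extended in either direction while keeping period $\per(R)$.

If $\per(R)\le\tau$, then every substring $F$ of $R$ of length at least $2\tau$ has $\per(F)=\per(R)$. Indeed, $\per(F)$ divides $\per(R)$ by the periodicity lemma, and $F$ contains a whole period of $R$. We use two consequences.
\begin{enumerate}
\item[(a)] A fragment of length at least $k$ with a period at most $\tau$ lies in a unique run. Distinct runs overlap in fewer than $2\tau$ positions.
\item[(b)] If two strings with periods at most $\tau$ share their first $k$ characters, then one is a prefix of the other. If they share their last $k$ characters, then one is a suffix of the other.
\end{enumerate}
By (a), $Q$ has $O(q/\tau)$ runs, and we can find them in $O(q)$ time as follows. Each run contains a block $Q[t\tau+1..t\tau+2\tau]$. From left to right, we compute the shortest period of each block in $O(\tau)$ time. If it is at most $\tau$ and the block is not inside the previous extension, we extend the block maximally by scanning. There are at most $q/\tau$ extensions, and they overlap in fewer than $2\tau$ positions, so their total length is $O(q)$.

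For a periodic edge $e=(u,v)$, fix a window with a period at most $\tau$. Let $R$ be the run of $S_e$ that contains it, and write $S_e=ARB$. The run is found with $O(1)$ LCE queries on $T$ and $T^{-1}$. Since $R$ meets both labels, $A$ is a prefix of $\ell(u)$ and $B$ is a suffix of $\ell(v)$. Let $R'$ and $R''$ be the first and last $k$ characters of $R$. We put
\[
\big(\pair{\varphi(R')}{\bar r(A)},\pair{|R|}{r(B)}\big)\text{ in }\PP_2,\qquad
\big(\pair{\varphi(R'')}{r(B)},\pair{|R|}{\bar r(A)}\big)\text{ in }\PP_3 .
\]
For each run $Q[a+1..b]$ of the pattern, we proceed as follows.
\begin{enumerate}
\item If $a>0$ and $b<q$, query $\PP_2$ with $\pair{\varphi(W_a)}{\bar I(Q[1..a])}\times\pair{b-a}{I(Q[b+1..q])}$.
\item If $a>0$ and $b=q$, query $\PP_2$ with $\pair{\varphi(W_a)}{\bar I(Q[1..a])}\times\pair{[b-a..N]}{*}$.
\item If $a=0$ and $b<q$, query $\PP_3$ with $\pair{\varphi(W_{b-k})}{I(Q[b+1..q])}\times\pair{[b..N]}{*}$.
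\item If $a=0$ and $b=q$, let $p=\per(Q)$. For each $d\in[0..p-1]$, query $\PP_2$ with $\pair{\varphi(W_{p-d})}{*}\times\pair{[q+d..N]}{*}$.
\end{enumerate}
In the last case, $W_{p-d}$ exists because $p+k\le4\tau\le q$. If $e$ is a loop, then $|R|$ may be as large as $2N$; in graphs with loops we use $2N$ as the upper end of these intervals.

\begin{lemma}\label{lem:periodic}
These queries take $O(q)$ time. Under the promise, every point found gives an occurrence of $Q$. A point is found if $Q$ has a crossing occurrence $(e,i)$ with $e$ periodic and $k\le i\le q-k$.
\end{lemma}
\begin{proof}
There are $O(q/\tau+\tau)$ queries, which take $O(q+\tau\rho)=O(q)$ time.

Suppose that the point of an edge with $S_e=ARB$ is found. By (b) and the condition on $|R|$, the run $Q[a+1..b]$ equals $R$ in case~1, is a prefix of $R$ in case~2, and is a suffix of $R$ in case~3. By~\eqref{eq:ranks}, the rest of $Q$ matches the adjacent parts of $A$ and $B$. In case~4, $R$ starts with $W_{p-d}$, so it has period $p$. Since $|R|\ge q+d$, we get $R[d+1..d+q]=Q$. In each case the stored lengths give the position of $Q$ in $S_e$.

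Now let $(e,i)$ be as stated. By~\eqref{eq:windows}, this occurrence of $Q$ contains the window that defines $R$. Its intersection with $R$ is therefore a run $Q[a+1..b]$. This run starts where $R$ starts if $a>0$, and it ends where $R$ ends if $b<q$. In cases 1--3, the corresponding point of $e$ thus lies in the rectangle. In case~4, $Q$ is a substring of $R$ and $\per(R)=p$, so $Q=R[d+1..d+q]$ for some $d<p$. Then $R'=R[p+1..p+k]=W_{p-d}$, and the query for this $d$ finds a point.
\end{proof}

\subsection{The index and its optimality}
\begin{theorem}\label{thm:index}
Let $G=(V,E,\ell)$ be a semi-repeat-free \efg, or more generally any suffix-free graph, with labels of total length $N$ over $[1..\sigma]$, where $2\le\sigma\le N$. In $O(N+|E|\sqrt{\log N})$ expected time we can build an index of
\[
O(N\log\sigma+|E|\log N)\text{ bits}
\]
that decides, without error and in $O(|Q|)$ worst-case time, whether a given string $Q$ occurs in $G$.
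\end{theorem}
\begin{proof}
We first test whether $I(Q)\ne\emptyset$ and apply Lemma~\ref{lem:cover}. If both tests fail, every occurrence is crossing. For a short pattern, Lemma~\ref{lem:short} finds one under the promise. For a long pattern, a crossing occurrence has its split near an end, or it satisfies the hypothesis of Lemma~\ref{lem:aperiodic} or Lemma~\ref{lem:periodic}. So an occurrence is again found under the promise. The check of Section~\ref{sub:cross} removes the promise.

The packed text and its two indexes take $O(N\log\sigma)$ bits, and so do the $O(1)$ words per node, by Lemma~\ref{lem:suffixfree}. The four point sets have $O(|E|)$ points and take $O(|E|\log N)$ bits. The remaining space is bounded in Lemmas~\ref{lem:cover} and~\ref{lem:short}. All construction steps take $O(N+|E|\mu^2+|E|\sqrt{\log N})$ expected time, and $\mu^2=O(\sqrt{\log N})$.
\end{proof}

By reversing edges, labels, and patterns, the theorem also holds when no label is a prefix of another. Its space bound is tight regardless of query time.

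\begin{theorem}\label{thm:lower}
Fix $\delta>0$. Let $N$ be sufficiently large, $4\le\sigma\le N$, and $K\le N^{2-\delta}$. Any representation that answers pattern matching queries needs $\Omega(N\log\sigma+K\log N)$ bits on some semi-repeat-free \efg with total label length at most $N$ and at most $K$ edges.
\end{theorem}
\begin{proof}
The $\sigma^N$ graphs with one node and a label of length $N$ have different sets of occurring strings. This gives the bound $\Omega(N\log\sigma)$, which suffices if $K<N/\log N$.

Otherwise let $h=\lfloor N/(4\log N)\rfloor\le K/4$. Let $\mathrm{bin}(x)$ be the binary expansion of $x\in[0..h-1]$, written with $\lceil\log h\rceil$ letters from $\{1,2\}$. Take two blocks with nodes $u_x$ and $v_y$, labeled
\begin{equation}\label{eq:labels}
\ell(u_x)=3\cdot\mathrm{bin}(x)^{-1},\qquad\ell(v_y)=4\cdot\mathrm{bin}(y).
\end{equation}
The total label length is at most $N$. Include all edges $(u_x,v_x)$ and any $K-h$ others. The graph is induced by the gapless \msa whose rows are its edge strings. It is semi-repeat-free, because the letters $3$ and $4$ occur only at the starts of the respective blocks. The string $\ell(u_x)\ell(v_y)$ occurs exactly when $(u_x,v_y)$ is an edge, so different graphs need different representations. Their number is
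\[
\binom{h^2-h}{K-h}\ge\left(\frac{h^2-h}{K}\right)^{K-h}\ge N^{3\delta K/8}. \qedhere
\]
\end{proof}

The same graphs indicate what removing the factor $\sqrt{\log N}$ from the construction time would require.

\begin{proposition}\label{prop:barrier}
Suppose that semi-repeat-free \efgs can be indexed in $O(N+|E|)$ time for $O(|Q|)$-time queries. Then $K$ points in $[1..K]^2$ with distinct coordinates can be preprocessed in $O(K)$ time for rectangle emptiness queries in $O(\log^3K)$ time.
\end{proposition}
\begin{proof}
Cut each axis into $h=O(K/\log K)$ nonempty slabs of $O(\log K)$ points. Use the labels~\eqref{eq:labels}, with an edge $(u_x,v_y)$ for each nonempty cell $(x,y)$. Then $N+|E|=O(K)$. Given a rectangle, scan the at most four slabs that contain its sides. The rest of the rectangle is a union of $O(\log^2K)$ sets of cells, each specified by a prefix $X$ of $\mathrm{bin}(x)$ and a prefix $Y$ of $\mathrm{bin}(y)$. Such a set contains a point exactly when $X^{-1}\cdot4\cdot Y$ occurs in the graph.
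\end{proof}
We know of no preprocessing faster than $O(K\sqrt{\log K})$ for this problem with polylogarithmic query time.

\section{Construction of \efgs of minimum height}\label{sec:height}
Rizzo et al.\ minimize the height by fixing the left endpoint of a segment and listing the right endpoints at which the height changes~\cite[Theorem 5]{RENM24}. With gaps, there can be $\Theta(n)$ such changes for one left endpoint. We fix the right endpoint instead, as Norri et al.~\cite{NCKM19} do for gapless alignments using the positional Burrows--Wheeler transform~\cite{Durbin14}. The new step is to show that their description of the heights survives gaps, provided that we look only at semi-repeat-free segments.

\subsection{The height of a semi-repeat-free segment}
Let $M_i$ be row $i$ without its gaps, and let $g_i(y)$ be the number of non-gap symbols in its first $y$ columns. For $0\le x<y\le n$, define
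\[
U_i(y)=M_i[1..g_i(y)],\qquad S_i(x,y)=M_i[g_i(x)+1..g_i(y)].
\]
The segment $[x+1..y]$ is \emph{valid} if, for all rows $i,i'$, the string $S_i(x,y)$ is nonempty and occurs in $M_{i'}$ at no position other than $g_{i'}(x)+1$. We use the following known facts.

\begin{lemma}[{\cite{Equi23}, \cite[Lemma 4 and Theorem 7]{RENM24}}]\label{lem:known}
A segmentation induces a semi-repeat-free \efg if and only if all its segments are valid. For each $x\in[0..n-1]$ there is a value $f(x)>x$, possibly infinite, such that $[x+1..y]$ is valid exactly when $y\ge f(x)$. If $\sigma\le mn$, all values $f(x)$ can be computed in $O(mn)$ time.
\end{lemma}

Fix a column $y$, and let $\pi(1),\dots,\pi(m)$ list the rows in co-lexicographic order of $U_i(y)$. For $t\in[2..m]$, let $\lambda_t$ be the length of the longest common suffix of $U_{\pi(t-1)}(y)$ and $U_{\pi(t)}(y)$. Let $d_t$ be the column of the $(g_{\pi(t)}(y)-\lambda_t)$-th non-gap symbol of row $\pi(t)$, with $d_t=0$ if this index is zero. Sort these values as $D_1(y)\ge\dots\ge D_{m-1}(y)$, and set $D_m(y)=0$.

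\begin{lemma}\label{lem:height}
If $[x+1..y]$ is valid, then $H([x+1..y])=1+|\{t\in[2..m]:d_t>x\}|$. Hence, for $h\in[1..m]$, its height is at most $h$ if and only if $x\ge D_h(y)$.
\end{lemma}
\begin{proof}
We claim that $S_i(x,y)=S_{i'}(x,y)$ if and only if $S_i(x,y)$ is a suffix of $U_{i'}(y)$. The forward direction is immediate. For the converse, the suffix is an occurrence of $S_i(x,y)$ in $M_{i'}$ that ends at $g_{i'}(y)$. By validity it starts at $g_{i'}(x)+1$, so it equals $S_{i'}(x,y)$.

The rows that spell a given string of the segment are thus the rows whose $U_i(y)$ ends with that string, and these are consecutive in $\pi$. So the height is one plus the number of $t$ for which rows $\pi(t-1)$ and $i=\pi(t)$ spell different strings. By the claim, this happens exactly when $\lambda_t<g_i(y)-g_i(x)$. That is equivalent to $g_i(x)<g_i(y)-\lambda_t$, and hence to $x<d_t$.
\end{proof}

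\begin{lemma}\label{lem:D}
If $\sigma\le mn$, all values $D_h(y)$ can be computed in $O(mn)$ time.
\end{lemma}
\begin{proof}
Build the suffix array and an LCE structure for $M_1^{-1}\#\cdots M_m^{-1}\#$. Each string $U_i(y)^{-1}\#$ begins a known suffix of this text. Radix sorting the $mn$ pairs formed by $y$ and the rank of this suffix gives the orders $\pi$ for all columns. Each $\lambda_t$ is one LCE query, truncated to the lengths of the two strings. Each $d_t$ is read from a table of the non-gap columns of the row. A second radix sort, on the pairs $(y,d_t)$, gives the values $D_h(y)$.
\end{proof}

\subsection{Minimizing the maximum height with gaps}
Let $s(y)$ be the minimum height of a partition of $[1..y]$ into valid segments. Set $s(0)=0$, and set $s(y)=\infty$ if there is no such partition. Considering the last segment and applying Lemmas~\ref{lem:known} and~\ref{lem:height}, we get, for $y\ge1$ and $h\in[1..m]$,
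\begin{equation}\label{eq:dp}
s(y)\le h\iff\max\{x:f(x)\le y,\ s(x)\le h\}\ge D_h(y),
\end{equation}
where the maximum of the empty set is $-1$. It is therefore enough to remember the rightmost available endpoint for each score, as Algorithm~\ref{alg:height} does.

\begin{algorithm}[ht]
\caption{Minimum height of a semi-repeat-free segmentation.}\label{alg:height}
\KwIn{The values $D_h(y)$, and the columns $x$ bucketed by $f(x)$}
\KwOut{The score $s(n)$ and the backtracking array $\mathtt{back}$}
$s(0)\gets0$; set all entries of $\mathtt{last}[0..m]$ to $-1$\;
\For{$y\gets1$ \KwTo $n$}{
  \ForEach{$x$ with $f(x)=y$ and $s(x)<\infty$}{
    $\mathtt{last}[s(x)]\gets\max(\mathtt{last}[s(x)],x)$\;
  }
  $s(y)\gets\infty$; $z\gets\mathtt{last}[0]$\;
  \For{$h\gets1$ \KwTo $m$}{
    $z\gets\max(z,\mathtt{last}[h])$\;
    \If{$z\ge D_h(y)$}{
      $s(y)\gets h$; $\mathtt{back}[y]\gets z$; \textbf{break}\;
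    }
  }
}
\end{algorithm}

\begin{theorem}\label{thm:height}
Given an \msa with $m$ rows, $n$ columns, and arbitrary gaps, over an alphabet $[1..\sigma]$ with $\sigma\le mn$, we can compute in deterministic $O(mn)$ time a semi-repeat-free segmentation of minimum height, or report that none exists.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:known} and~\ref{lem:D} provide the input of Algorithm~\ref{alg:height}. Since $x<f(x)$, the value $s(x)$ is known when $x$ is inserted. When $h$ is tested in column $y$, the variable $z$ equals the maximum in~\eqref{eq:dp}. So the first $h$ that passes the test is $s(y)$. For this $h$, the segment $[z+1..y]$ is valid and has height at most $h$, and $s(z)\le h$. Following $\mathtt{back}$ from $n$ thus gives an optimal segmentation. Each $x$ is inserted at most once, and each column takes $O(m)$ further time.
\end{proof}

\section{Discussion}\label{sec:discussion}
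Linear-time pattern matching on a semi-repeat-free \efg needs only space linear in the graph, with the labels kept in packed form (Theorem~\ref{thm:index}). In terms of $N$, $\sigma$, and $|E|$, this is the best possible for $\sigma\ge4$ and $|E|\le N^{2-\delta}$ (Theorem~\ref{thm:lower}). The second condition holds for every \efg of height at most $N^{1-\delta}$. Minimum height, with gaps, now has the same $O(mn)$ bound as the other two criteria of~\cite{RENM24} (Theorem~\ref{thm:height}).

The graphs in our lower bound have large height. When the height is small, an edge can be described in fewer than $\log N$ bits, and we do not know whether an index can match this.
\begin{problem}
Can every semi-repeat-free \efg be indexed in $O(N\log\sigma+|E|\log(H+1))$ bits with $O(|Q|)$ query time?
\end{problem}

Our results have some further limitations.
\begin{itemize}
\item We do not determine the optimal number of bits when $|E|=N^{2-o(1)}$.
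\item The index construction is randomized, and it spends $O(\sqrt{\log N})$ time per edge. Proposition~\ref{prop:barrier} relates this factor to range searching, but it is not a lower bound.
\item The index decides whether a pattern occurs. We do not address the path listing queries or the total edge length segmentation problem of~\cite{RENM24}.
\end{itemize}

\end{document}
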